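\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{ConQuestion}[Theorem]{Concluding Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Orbit closures]{Orbit closures: a classification of the surfaces and bounds in all dimensions}
\author{Claude}
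\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a finitely generated projective module over a finite dimensional algebra $\Lambda$, and let $X$ be the closure of the $\Aut_\Lambda(P)$-orbit of an $r$-dimensional submodule of the radical of $P$. We determine all surfaces that arise in this way, over any algebraically closed field and with no condition on the top of $P$. They are normal, and their minimal desingularizations are obtained from $\PP^2$, $\PP^1\times\PP^1$ or the Hirzebruch surface $\FF_2$ by at most $r-1$ monoidal transformations. This is the optimal form of a theorem of Bleher, Chinburg and Huisgen-Zimmermann. We also answer their question on Euler characteristics in every dimension $m$: the total Betti number of $X$ is $O_m(r^{m^2})$, and the exponent cannot be lowered below $(m-1)(m-2)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of any characteristic, and $\Lambda$ is a basic finite dimensional $k$-algebra with radical $J$. Write a finite dimensional $\Lambda$-module as $M=P/C$, where $P$ is the projective cover of its top $T=M/JM$. Following Bongartz and Huisgen-Zimmermann \cite{BH,HZ}, one regards $C$ as a point of the Grassmannian of submodules of $JP$ and forms the reduced projective variety
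$$X=\overline{\Aut_\Lambda(P).C}.$$
The modules $P/C'$ with $C'\in X$ are exactly the degenerations of $M$ with top $T$. By an \emph{orbit closure} we always mean a variety of this kind, and we put
$$r=\dim_k C,\qquad m=\dim X.$$

Bleher, Chinburg and Huisgen-Zimmermann \cite[Theorem 1.2, Corollary 1.3]{BCH} treated the case in which $T$ is simple and $m=2$. They proved that there are numbers $b$ and $c$, depending on $k$ and $r$, such that the minimal desingularization $X^\dagger$ results from one of $b$ relatively minimal surfaces by at most $c$ monoidal transformations. They deduced an upper bound for the Euler characteristic $\chi(X)$. Their argument ends with a Noetherian induction and gives no values for these bounds. They raised the following problem \cite[Question 1.1]{BCH}.

\begin{Question}\label{qu}
For arbitrary $T$ and $m$, can $\chi(X)$ be bounded in terms of $m$, $r$ and $k$?
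\end{Question}

Our first result replaces boundedness in dimension two by a complete list, and it holds for every top. Let $Z=\sum n_p\,p$ be an effective divisor, possibly zero, on a smooth curve $\Gamma\subset\PP^2$. For each $p$, blow up $n_p$ times in succession the point over $p$ on the proper transform of $\Gamma$. Call the resulting surface $Y_Z$. We say that $Z$ has \emph{type I} if $\Gamma$ is a line, and \emph{type II} if $\Gamma$ is a conic and $\deg Z=3$.

\begin{Theorem}\label{thm:main}
A projective surface $X$ is isomorphic to an orbit closure if and only if $X$ is normal and there is a birational morphism $Y_Z\to X$ with $Z$ of type I or II. The orbit closures with simple top are characterized in the same way, allowing only $Z=3p$ in type II.

If $X$ is a two-dimensional orbit closure, then $Z$ can be chosen with $\deg Z\le r$. Moreover, $X$ has rational singularities and is projectively normal in its Pl\"ucker embedding.
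\end{Theorem}

We denote the Hirzebruch surfaces by $\FF_n$, so that $\FF_0=\PP^1\times\PP^1$.

\begin{Corollary}\label{cor:sharp}
Let $X$ be a two-dimensional orbit closure, with arbitrary top.
\begin{enumerate}
\item[(a)] Every relatively minimal surface onto which $X^\dagger$ maps by a birational morphism is $\PP^2$, $\FF_0$ or $\FF_2$. The surface $X^\dagger$ is obtained from one of these by at most $r-1$ monoidal transformations.
\item[(b)] We have $3\le\chi(X)\le r+2$, with one exception. In the exceptional case $r=3$, the top is not simple, and $X$ is the smooth del Pezzo surface of degree $6$, so that $\chi(X)=6$.
\end{enumerate}
Each of $\PP^2$, $\FF_0$, $\FF_2$ is an orbit closure with simple top. For every $k$ and every $r\geq 1$, the bounds $r-1$ and $r+2$ are attained with simple top.
\end{Corollary}

Thus the theorem of \cite{BCH} holds with $b=3$ and $c=r-1$, and these values are best possible. Part (a) and Example \ref{ex:sharp} also answer the first two concluding questions of \cite{BCH}.

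Our second result answers Question \ref{qu} affirmatively, with a bound that does not involve $k$. Let $b(X)$ be the sum of the $\ell$-adic Betti numbers of $X$, where $\ell\ne\operatorname{char}k$.

\begin{Theorem}\label{thm:betti}
For each $m\ge1$ there are constants $c_m,c'_m>0$, depending only on $m$, with the following properties.
\begin{enumerate}
\item[(a)] Every $m$-dimensional orbit closure satisfies $|\chi(X)|\le b(X)\le c_m\,r^{m^2}$.
\item[(b)] For every $k$ and every $r\ge1$, some $m$-dimensional orbit closure with simple top and $\dim_kC=r$ satisfies $|\chi(X)|\ge c'_m\,r^{(m-1)(m-2)}$.
\end{enumerate}
\end{Theorem}

The best exponent of $r$ is therefore $m^2+O(m)$. We do not determine it exactly when $m\ge3$.

We now describe the earlier work closest to ours. Galgano, Gesmundo and Keneshlou \cite{GGK} recently studied the closure of a pencil of complex matrices in a Grassmannian. Using Kronecker's normal form, they computed the linear series that parameterizes this surface, resolved it by iterated blow-ups, and proved that the surface is normal with quotient singularities. These are our surfaces of type I. Over $\mathbb C$, our description of their linear systems and the proof of their normality recover results of \cite{GGK}. The main new point behind Theorem \ref{thm:main} is that \emph{every} two-dimensional orbit closure comes either from a pencil or from an algebra $k[t]/(f)$ with $\deg f=3$. Pairs consisting of a module and a subspace over such an algebra are familiar from the theory of curve singularities, where they are known to have finite type (see \cite[Chapter 3]{LW}). We derive the list we need directly.

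Theorem \ref{thm:betti}(a) uses Sawin's quantitative sheaf theory \cite{QST} and a Betti number estimate of Wan and Zhang \cite{WZ}. Our use of tensor powers there is a sheaf-theoretic variant of the descent method of Gabrielov, Vorobjov and Zell \cite{GVZ}. The matrices used for part (b) adapt Valiant's representation of polynomials by determinants \cite{Va}.

\section{Preliminaries: pairs and parameterizations}\label{sec:prelim}

Let $A$ be a finite dimensional $k$-algebra. A \emph{pair} $(V,C)$ over $A$ consists of a finite dimensional right $A$-module $V$ and a subspace $C\subseteq V$. Let $X(V,C)$ be the closure of the orbit $C\cdot A^\times$ in the Grassmannian of $V$, and put
$$B=\{a\in A\mid Ca\subseteq C\}.$$
This is a subalgebra, and the stabilizer of $C$ is open in it. Hence $\dim X(V,C)=\dim_kA/B$.

Every orbit closure equals $X(P,C)$ for $A=\operatorname{End}_\Lambda(P)^{\mathrm{op}}$, and this algebra is local if $T$ is simple. There is a converse.

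\begin{Lemma}\label{lem:realize}
If $(V,C)$ is a pair over a basic algebra $A$, then $X(V,C)$ is an orbit closure with $r=\dim_kC$. If $A$ is local, the top can be taken to be simple.
\end{Lemma}

\begin{proof}
Let $\Lambda=\left(\begin{smallmatrix}A&0\\V&k\end{smallmatrix}\right)$ and let $P=A\oplus V$ be its first column. Every subspace of $V$ is a submodule of $JP$, and $\Aut_\Lambda(P)$ acts as right multiplication by $A^\times$. The top of $P$ is $A/\rad A$.
\end{proof}

For instance, let $L$ be a linear space of $r\times s$ matrices. Let $X_L$ be the closure of the set of row spaces of the matrices $(\one\mid M)$ with $M\in L$. Then $X_L=X(k^r\oplus k^s,k^r)$ over the local algebra $k\oplus L$ with $L^2=0$. So $X_L$ is an orbit closure of dimension $\dim L$ with simple top.

The next lemma shows in particular that all orbit closures are rational. For squarefree tops this was proved in \cite{HZ}.

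\begin{Lemma}\label{lem:param}
Let $(V,C)$ be a pair with $\dim_kC=r$, and let $\omega_1,\dots,\omega_m$ be a basis of $A$ modulo $B$. There is a nonzero polynomial $h$ of degree at most $(m+1)r$ such that
$$\Psi(x)=C\cdot(1+x_1\omega_1+\dots+x_m\omega_m)$$
is an open immersion of $U=\{h\ne0\}\subseteq\Aff^m$ into $X(V,C)$. The Pl\"ucker coordinates of $\Psi(x)$ are polynomials of degree at most $r$.
\end{Lemma}

\begin{proof}
Extend a basis of $C$ to a basis of $V$. Then $\Psi(x)$ is the row space of a matrix $(\alpha\mid\beta)$ with $r$ rows, where $\alpha=\one+\sum x_i\alpha_i$ and $\beta=\sum x_i\beta_i$. This gives the last assertion. The $\beta_i$ are linearly independent, by the definition of $B$.

If $\det\alpha\neq0$, then $\Psi(x)$ is the point $\varphi=\alpha^{-1}\beta$ of the standard affine chart of the Grassmannian, and
\begin{equation}\label{eq:cramer}
\textstyle\sum_i x_i(\beta_i-\alpha_i\varphi)=\varphi.
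\end{equation}
Choose $m$ matrix positions on which the $\beta_i$ remain independent. The corresponding entries of \eqref{eq:cramer} form a square linear system for $x$. Its determinant $\Delta(\varphi)$ has degree at most $m$, and $\Delta(0)\ne0$. Cramer's rule gives a morphism $\xi$ from $\{\Delta\ne0\}$ to $\Aff^m$.

Put $h=(\det\alpha)^{m+1}\Delta(\alpha^{-1}\beta)$. This is a polynomial of degree at most $(m+1)r$ that is divisible by $\det\alpha$, and $h(0)\ne0$. On $U$ we have $\xi\Psi=\mathrm{id}$. The set $\Psi(U)$ lies in $X(V,C)$, because $1+\sum x_i\omega_i$ is a unit for general $x$, and it is dense for dimension reasons. Hence $\Psi\xi$ is the identity on the open subset $X(V,C)\cap\xi^{-1}(U)$.
\end{proof}

We will use the following case of the regularity bounds for products of ideals in \cite{CH,Si}. Recall that a coherent sheaf $\mathcal F$ on $\PP^2$ is \emph{$d$-regular} if $H^1(\mathcal F(d-1))=H^2(\mathcal F(d-2))=0$. In that case $\mathcal F(d)$ is globally generated and $\mathcal F$ is $(d+1)$-regular.

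\begin{Lemma}\label{lem:reg}
Let $\cI$ and $\cJ$ be ideal sheaves of finite subschemes of $\PP^2$ which are $d$-regular and $e$-regular, respectively. Then $\cI\cJ$ is $(d+e)$-regular, and
$$H^0(\cI(d))\cdot H^0(\cJ(e))=H^0(\cI\cJ(d+e)).$$
\end{Lemma}

\begin{proof}
By \cite[Proposition 1.8.8]{La} there is an exact sequence $\cO(-2)^{a_2}\to\cO(-1)^{a_1}\to\cO^{a_0}\to\cI(d)\to0$. With $\mathcal G=\cJ(e)$ we obtain a complex
$$\mathcal G(-2)^{a_2}\to\mathcal G(-1)^{a_1}\to\mathcal G^{a_0}\to\cI\cJ(d+e).$$
It is exact off a finite set, and its last map is onto. Let $\mathcal K$ be the kernel of that map. Sheaves with finite support have no higher cohomology, and $H^1(\mathcal G(-1))=H^2(\mathcal G(-2))=0$. It follows that $H^1(\mathcal K)=H^2(\mathcal K(-1))=0$. Both assertions now follow from the cohomology sequences of $0\to\mathcal K\to\mathcal G^{a_0}\to\cI\cJ(d+e)\to0$ and its twists.
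\end{proof}

\section{The two-dimensional orbit closures}\label{sec:surfaces}

We prove Theorem \ref{thm:main} and Corollary \ref{cor:sharp}(a) in five steps. Step 1 reduces to pencils and to cubic algebras. Step 2 computes the linear system on $\PP^2$ that parameterizes the orbit closure, and Step 3 shows that this system is complete on $Y_Z$. Step 4 shows that every nef class on $Y_Z$ occurs. Step 5 finds the relatively minimal models. Standard facts on surfaces are taken from \cite[Chapter V]{Ha}.

Call a pair $(V,C)$ \emph{reduced} if $V=CA$ and $C$ contains no nonzero submodule of $V$.

\medskip
\noindent\textbf{Step 1:} \textit{Let $X$ be a two-dimensional orbit closure. Then $X$, with its Pl\"ucker embedding, is isomorphic to one of the following:
\begin{enumerate}
\item[(i)] $X_L$, for a two-dimensional space $L$ of matrices with at most $r$ rows;
\item[(ii)] $X(V,C')$, for a reduced pair over $k[t]/(f)$, where $\deg f=3$ and $\dim_kC'\le r$.
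\end{enumerate}
If $T$ is simple, the algebra in \textup{(ii)} is local.}

\medskip
\noindent\textbf{Proof of Step 1:}
Start from the pair that defines $X$, and consider these operations:
\begin{itemize}
\item replace $V$ by $CA$, or divide $V$ and $C$ by a submodule contained in $C$;
\item divide $A$ by an ideal that annihilates $V$;
\item replace $A$ by a subalgebra $A'$ with $A'+B=A$.
\end{itemize}
None of them changes $X$ as a subvariety of its linear span. For the last one, this holds because the $A'^\times$-orbit has the same dimension as the irreducible variety $X$. The operations do not increase $\dim_kC$, and they keep a local algebra local.

Apply them until $\dim A+\dim V$ is minimal. Then the pair is reduced, and no proper subalgebra $A'$ satisfies $A'+B=A$. Furthermore, $B$ contains no nonzero ideal $I$ of $A$. Indeed, $VI=CI$ would be a submodule contained in $C$, so $VI=0$.

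Suppose first that some idempotent $e$ lies outside $B$. Since $\dim A/B=2$, one of the four Peirce components for $e$ contains an element $a\notin B+ke$. By minimality, $e$ and $a$ generate $A$. If $a$ lies in $eAe$ or $(1-e)A(1-e)$, then $A$ is commutative. Otherwise, after exchanging $e$ and $1-e$ if necessary, $a=ea(1-e)$ and $A$ has the basis $e$, $1-e$, $a$. Every subspace of $V(1-e)$ is then a submodule, so $C\cap V(1-e)=0$. Also $Ve=CAe=Ce$. Thus $c\mapsto ce$ identifies $C$ with $Ve$, and $C\cdot(e+x(1-e)+ya)$ is the graph of the map
$$C\to V(1-e),\qquad c\mapsto x\,c(1-e)+y\,ca.$$
Every unit of $A$ is a scalar multiple of some $e+x(1-e)+ya$ with $x\neq0$. So we are in case (i).

Suppose next that $B$ contains all idempotents. The algebra $A/\rad A$ is spanned by idempotents, and these lift to $A$. Hence $B+\rad A=A$, and minimality gives $A=k+\rad A$. Choose $\eta\ne0$ in the last nonzero power of $\rad A$. It is central and spans an ideal, so $\eta\notin B$. Together with any $\omega\notin B+k\eta$ it generates $A$. Hence $A$ is commutative.

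It remains to treat commutative $A$. Then $B$ acts faithfully on the plane $A/B$, since the annihilator is an ideal of $A$ contained in $B$. Suppose that $b\in B\setminus k$. It acts by a nonscalar matrix, so there is $\theta\in A$ such that $\theta,b\theta$ is a basis of $A$ modulo $B$. Therefore $A=B+B\theta$ and $V=C+C\theta$. If both $c$ and $c\theta$ lie in $C$, then $cA\subseteq C$, whence $c=0$. Thus $V=C\oplus C\theta$, and $\theta$ identifies $C$ with $C\theta$. The subspace $C\cdot(1+x\theta+yb\theta)$ is the graph of the endomorphism $x+yb$ of $C$. By Lemma \ref{lem:param} we are in case (i).

Finally let $B=k$, so that $A$ is commutative of dimension $3$. If $A$ is local with $(\rad A)^2=0$, then $C\cap V\rad A$ is a submodule and so vanishes. In this case $V=C\oplus V\rad A$, and the orbit consists of the graphs of the maps $C\to V\rad A$ given by elements of $\rad A$. This is case (i). The other possibilities for $A$ are $k^3$, $k\times k[t]/(t^2)$ and $k[t]/(t^3)$, which give case (ii).
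\hfill$\Box$

\medskip
\noindent\textbf{Notation for Step 2:}
Let $Z$ have type I or II. We regard divisors on $\Gamma$ as finite subschemes of $\PP^2$. The \emph{elementary systems} for $Z$ are the following spaces of forms:
\begin{align*}
W_0&=H^0(\cO(1)),\\
W_{p,j}&=H^0(\cI_{jp}(j))\qquad(1\le j\le n_p),\\
W_Z&=H^0(\cI_Z(2))\qquad\text{(in type II only).}
\end{align*}
A product of such spaces means the span of the products of their elements. The \emph{Pl\"ucker system} of a matrix of linear forms with generically independent rows is the span of its maximal minors. For a block diagonal matrix it is the product of the Pl\"ucker systems of the blocks.

\medskip
\noindent\textbf{Step 2:} \textit{Let $X$ be a two-dimensional orbit closure. There are a divisor $Z$ of type I or II and a product $W$ of elementary systems, consisting of forms of degree $d$ with $\deg Z\le d\le r$, such that $W$ maps $\PP^2$ birationally onto $X$ in its Pl\"ucker embedding. If $T$ is simple, then $Z$ has type I or $Z=3p$.}

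\textit{Conversely, let $W$ be any product of elementary systems, of degree $d$. The closure of the image of $\PP^2$ under $W$ is an orbit closure with $r=d$. Its top can be taken to be simple if $Z$ has type I or $Z=3p$.}

\medskip
\noindent\textbf{Proof of Step 2:}
\emph{Pencils.} In case (i) of Step 1, the surface is parameterized birationally by the row spaces of $(w\one\mid M)$, where the entries of $M$ are linear forms in $x,y$. Let $\Gamma$ be the line $w=0$. By Kronecker's normal form we may take $M$ block diagonal, with blocks of three kinds:
\begin{itemize}
\item the $n\times(n+1)$ matrix $K_n$ with $x$ on the diagonal and $y$ on the superdiagonal, where $n\ge0$;
\item the transpose of $K_n$;
\item $\lambda\one+\mu N$, where $N$ is a nilpotent Jordan block of size $n$, and $\lambda,\mu$ is a basis of the linear forms in $x,y$.
\end{itemize}
For $j\le n$, the $j\times j$ minors of $K_n$ include all monomials of degree $j$ in $x,y$. So the first two kinds of block contribute the Pl\"ucker systems $W_0^n$ and $wW_0^n$. We discard the common factors $w$. Deleting the last row of a block of the third kind leaves $K_{n-1}$ in the variables $\lambda,\mu$. Such a block therefore contributes
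$$wW_0^{n-1}+k\lambda^n=W_{p,n},\qquad p=\{w=\lambda=0\}.$$
Let $Z$ be the smallest divisor containing all the divisors $np$ that occur. Then $\deg Z\le d\le r$. Every elementary system of type I comes from a block, so the converse holds for type I.

\emph{Cubic algebras.} Let $A=k[t]/(f)$ with $f=t^3+f_2t^2+f_1t+f_0$. We identify $\PP^2$ with the projective space of elements $a=a_0+a_1t+a_2t^2$. In case (ii), the map $a\mapsto C'a$ is birational onto $X$ by Lemma \ref{lem:param}. Let $\Gamma$ be the conic parameterized by
$$q(s)=(s^2+f_2s+f_1)+(s+f_2)t+t^2,$$
and let $Z$ be the divisor $f(s)=0$ on it. Up to a projective transformation, every divisor of type II arises in this way. The algebra $A$ is local exactly when $Z=3p$.

Direct summands of reduced pairs are reduced. So we let $(V,C)$ be an indecomposable reduced pair, and we compute the Pl\"ucker system of $a\mapsto Ca$. Let $\tau\colon A\to k$ be the coefficient of $t^2$. The form $\tau(ab)$ is nondegenerate. Hence each linear form $\varphi$ on $V$ equals $\tau\circ\tilde\varphi$ for a unique $A$-linear map $\tilde\varphi\colon V\to A$. Note that
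$$k+kt=\ker\tau,\qquad k=\{a\mid\tau(a)=\tau(at)=0\}.$$

(1) Suppose that $V\ne C+Ct$. Choose $c\in C$ and $\varphi$ with $\varphi(C+Ct)=0$ and $\varphi(ct^2)=1$. Then $\tilde\varphi(C)\subseteq k$ and $\tilde\varphi(c)=1$. The map of pairs $(A,k)\to(V,C)$, $a\mapsto ca$, is thus split by $\tilde\varphi$. So $(V,C)\cong(A,k)$, and the Pl\"ucker system is $W_0$.

(2) Suppose that $c,ct\in C$ for some $c\ne0$. Then $ct^2\notin C$, since the pair is reduced. Choose $\varphi$ with $\varphi(C)=0$ and $\varphi(ct^2)=1$. Now $\tilde\varphi(C)\subseteq k+kt$ and $\tilde\varphi(c)=1$, so $(V,C)\cong(A,k+kt)$ as before. The Pl\"ucker system is spanned by the three coordinates of $a\wedge at$. They vanish on $Z$, because $q(s)t=sq(s)-f(s)$. They are independent, because modulo $a_2$ they are $a_0^2$, $a_0a_1$, $a_1^2$. So they span $W_Z$.

(3) In the remaining case $V=C\oplus Ct$, and $t$ is injective on $C$. Write $ct^2=c\alpha+(c\beta)t$, where $\alpha,\beta$ are endomorphisms of $C$ acting on the right. The condition $Vf(t)=0$ says that
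$$\beta\alpha+f_2\alpha+f_0=0,\qquad\alpha+\beta^2+f_2\beta+f_1=0.$$
In terms of $\gamma=-\beta-f_2$, this is equivalent to
$$\alpha=-(\gamma^2+f_2\gamma+f_1),\qquad f(\gamma)=0.$$
A $\gamma$-stable decomposition of $C$ therefore decomposes the pair. Hence $\gamma=\lambda+N$, where $N$ is a nilpotent Jordan block of some size $j$ and $(s-\lambda)^j$ divides $f(s)$. Conversely, every such $\gamma$ defines a pair.

The space $Ca$ is the row space of $(a_0+a_2\alpha\mid a_1+a_2\beta)$. Introduce the coordinates
$$x=a_1-(\lambda+f_2)a_2,\quad y=a_0-(\lambda^2+f_2\lambda+f_1)a_2-(2\lambda+f_2)x,\quad z=a_2.$$
Then $q(\lambda+\varepsilon)$ has coordinates $(\varepsilon,\varepsilon^2,1)$, and constant column operations bring the matrix to the form
$$(x\one-zN\mid y\one-zN^2).$$
We claim that its Pl\"ucker system is $W_{p,j}$, where $p=q(\lambda)$. This is the space of forms of degree $j$ that vanish at $(\varepsilon,\varepsilon^2,1)$ modulo $\varepsilon^j$. For $j=1$ the minors are $x,y$. For $j=2$ they span $\langle x^2,xy,y^2,yz\rangle$. In both cases the claim holds. For $j=3$ the matrix is
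$$\begin{pmatrix}x&-z&0&y&0&-z\\0&x&-z&0&y&0\\0&0&x&0&0&y\end{pmatrix}.$$
At $(\varepsilon,\varepsilon^2,1)$ it is annihilated modulo $\varepsilon^3$ by the row vector $(\varepsilon^2,\varepsilon,1)$. So all its maximal minors lie in $W_{p,3}$. Up to sign, the minors on the columns $123$, $126$, $156$, $456$, $136$, $256$, $236$ are
$$x^3,\quad x^2y,\quad xy^2,\quad y^3,\quad xyz,\quad y^2z,\quad x^2z-yz^2.$$
These form a basis of $W_{p,3}$, which proves the claim.

The Pl\"ucker systems of reduced pairs over $A$ are thus exactly the products of elementary systems, and the degree $d$ is the dimension of the subspace. With Lemma \ref{lem:realize} this gives the converse for type II.

We must still arrange $\deg Z\le d$ when $d\le2$. If $W=W_Z$, then $X$ is a plane, and we use $W_0$ and the zero divisor on a line instead. Otherwise the schemes $jp$ occurring in $W$ have total length at most $d\le 2$. They lie on a line, and we may pass to type I.
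\hfill$\Box$

\medskip
\noindent\textbf{Notation for Step 3:}
Let $\pi\colon Y_Z\to\PP^2$ be the natural morphism. Let $D_{p,i}$ and $E_{p,i}$ be the total and the proper transform of the $i$-th exceptional curve over $p$. Thus $E_{p,i}=D_{p,i}-D_{p,i+1}$, where $D_{p,n_p+1}=0$. To the elementary systems we attach the \emph{elementary classes}
$$H_0=\pi^*\cO(1),\qquad H_{p,j}=jH_0-D_{p,1}-\dots-D_{p,j},\qquad H_Z=2H_0-\textstyle\sum_{p,i}D_{p,i},$$
the last one only in type II. The class $H$ of a product $W$ is the sum of the classes of its factors.

\medskip
\noindent\textbf{Step 3:} \textit{Let $W$ be a product of elementary systems with class $H$. Then $H$ is globally generated, and for all $n\ge1$ we have
$$W^n=H^0(Y_Z,nH),\qquad H^1(Y_Z,nH)=0.$$
Hence the closure $X$ of the image of $\PP^2$ under $W$ is projectively normal, and there is a morphism $\nu\colon Y_Z\to X$ with $\nu^*\cO(1)=H$. If $\nu$ is birational, then $X$ has rational singularities.}

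\medskip
\noindent\textbf{Proof of Step 3:}
Since $W^n$ is again a product of elementary systems, it suffices to prove the displayed formulas for $n=1$. Let $d$ be the degree of $W$, and let $\cI$ be the product of the ideal sheaves belonging to its factors. The sheaf $\cO$ is $1$-regular, and the ideal sheaf of a scheme of length $j$ is $j$-regular. In type II, $\cI_Z$ is $2$-regular because $Z$ does not lie on a line. By Lemma \ref{lem:reg}, $\cI$ is $d$-regular and $W=H^0(\cI(d))$.

The nontrivial stalks of the factors of $\cI$ have the form $(u,v^j)$, where $u,v$ are local parameters and $u$ is an equation of $\Gamma$. Blowing up shows that $\cI\cO_{Y_Z}=\cO(H-dH_0)$, so $H$ is globally generated. The ideal $(u,v^j)$ is integrally closed, being the preimage of an ideal of the discrete valuation ring $\cO_{\Gamma,p}$. By Zariski's theorem, a product of integrally closed ideals in a two-dimensional regular local ring is integrally closed \cite[Appendix 5]{ZS}. Hence $\pi_*(\cI\cO_{Y_Z})=\cI$, which gives $W=H^0(Y_Z,H)$.

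The sheaf $\cO(H)$ is a quotient of a trivial bundle, and the fibers of $\pi$ have dimension at most one. So $R^1\pi_*\cO(H)=0$, and $H^1(Y_Z,H)=H^1(\cI(d))=0$.

The homogeneous coordinate ring $\bigoplus_nW^n$ of $X$ is now a section ring on a smooth projective variety, so it is normal. If $\nu$ is birational, then for $n\gg0$ we have $H^0(X,(R^1\nu_*\cO)(n))=H^1(Y_Z,nH)=0$. Thus $R^1\nu_*\cO=0$.
\hfill$\Box$

\medskip
\noindent\textbf{Step 4:} \textit{Every nef class on $Y_Z$ is a sum of elementary classes. Theorem \ref{thm:main} follows.}

\medskip
\noindent\textbf{Proof of Step 4:}
In type I, let $\widetilde\Gamma=H_0-\sum D_{p,i}$ be the proper transform of $\Gamma$. The curves $\widetilde\Gamma$ and $E_{p,j}$ form a basis of $\operatorname{Pic}Y_Z$, and the classes $H_0$ and $H_{p,j}$ form the dual basis for the intersection pairing. So every class $H$ satisfies
\begin{equation}\label{eq:dual}
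H=(H\cdot\widetilde\Gamma)H_0+\textstyle\sum_{p,j}(H\cdot E_{p,j})H_{p,j}.
\end{equation}
The coefficients are nonnegative when $H$ is nef.

In type II, write the nef class as $H=dH_0-\sum\mu_{p,i}D_{p,i}$. Intersecting with the $E_{p,i}$ gives $\mu_{p,1}\ge\mu_{p,2}\ge\dots\ge0$. Number the $D_{p,i}$ as $D_1,D_2,D_3$ so that $\mu_1\ge\mu_2\ge\mu_3$ and so that $D_{p,i}$ precedes $D_{p,i+1}$. A secant or tangent line of $\Gamma$ shows that $H_0-D_1-D_2$ is effective. Hence $d\ge\mu_1+\mu_2$. Now
\begin{multline*}
H=(d-\mu_1-\mu_2)H_0+(\mu_1-\mu_2)(H_0-D_1)\\+(\mu_2-\mu_3)(2H_0-D_1-D_2)+\mu_3H_Z.
\end{multline*}
Here $H_0-D_1=H_{p,1}$ for some $p$, and $2H_0-D_1-D_2$ is $H_{p,2}$ or $H_{p,1}+H_{p',1}$. This proves the first assertion.

Steps 2 and 3 show that a two-dimensional orbit closure has all the properties stated in Theorem \ref{thm:main}. Conversely, let $Y_Z\to X$ be a birational morphism onto a normal projective surface, and let $H$ be the pullback of an ample class. Then $X=\operatorname{Proj}\bigoplus_nH^0(Y_Z,nH)$, and $H$ is the class of a product $W$ of elementary systems. By Step 3, $X$ is the closure of the image of $\PP^2$ under $W$. By Step 2 it is an orbit closure, with simple top if $Z$ has type I or $Z=3p$.
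\hfill$\Box$

\medskip
\noindent\textbf{Step 5:} \textit{Corollary \ref{cor:sharp}\textup{(a)} holds.}

\medskip
\noindent\textbf{Proof of Step 5:}
The morphism $Y_Z\to X$ factors through $X^\dagger$. So for the first assertion it suffices to exclude a birational morphism $Y_Z\to\FF_n$ with $n\ge3$. We use induction on $\deg Z$.

If $\deg Z\le3$, the anticanonical class $(3-\deg Z)H_0+\sum_pH_{p,n_p}$ is nef. By adjunction, no irreducible curve on $Y_Z$ has self-intersection below $-2$. But the proper transform of the negative section of $\FF_n$ has self-intersection at most $-n$.

If $\deg Z\ge4$, then $Z$ has type I. By \eqref{eq:dual}, every irreducible curve other than $\widetilde\Gamma$ and the $E_{p,i}$ is nef. Since $\widetilde\Gamma^2=1-\deg Z$, the only $(-1)$-curves are the $E_{p,n_p}$. A birational morphism to $\FF_n$ therefore factors through some $Y_{Z-p}$, and induction applies.

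The Picard number of $X^\dagger$ is at most $1+\deg Z\le r+1$. So a birational morphism from $X^\dagger$ to $\FF_0$ or $\FF_2$ consists of at most $r-1$ monoidal transformations. A twofold blow-up of $\PP^2$ maps onto $\FF_0$ or $\FF_2$. This leaves only $X^\dagger=\PP^2$ and $X^\dagger=\FF_1$. In the latter case one transformation is needed, and $r\ge2$, because $r=1$ forces $W=W_0$.
\hfill$\Box$

\section{Bounding Euler characteristics and Betti numbers}\label{sec:euler}

For any variety, $\chi$ and $b$ denote the alternating sum and the sum of the compactly supported $\ell$-adic Betti numbers. We begin with surfaces.

\begin{proof}[Proof of Corollary \ref{cor:sharp}\textup{(b)}]
Take $Z$, $W$, $H$ and $\nu$ from Steps 2 and 3, so that $\deg Z\le d\le r$. Let $\kappa$ be the number of curves contracted by $\nu$. Since $X$ has rational singularities, these curves form disjoint trees of smooth rational curves \cite{Ar}. Hence
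$$\chi(X)=\chi(Y_Z)-\kappa=3+\deg Z-\kappa.$$
The contracted curves are independent in $\operatorname{Pic}Y_Z$ and orthogonal to $H$. So $\kappa\le\deg Z$ and $\chi(X)\ge3$.

In type I, the contracted curves are among the $1+\deg Z$ curves $\widetilde\Gamma$, $E_{p,j}$. By \eqref{eq:dual}, such a curve survives exactly when the dual elementary system is a factor of $W$. Thus
\begin{equation}\label{eq:chi}
\chi(X)=2+\#\{\text{distinct elementary factors of }W\}\le r+2.
\end{equation}

In type II we have $r\ge3$ and $\chi(X)\le6$. The bound can fail only if $r=d=3$ and $\kappa=0$, in which case $H$ is ample. In the notation of Step 4 we then have $\mu_3>0$ and $\mu_1+\mu_2<3$, so all $\mu_i$ equal $1$. If some $n_p\ge2$, then $H\cdot E_{p,1}=0$, which is impossible. So $Z$ is reduced, and $T$ is not simple. The surface $X=Y_Z$ is the del Pezzo surface of degree $6$.
\end{proof}

In higher dimensions we use two results from the literature. The first is \cite[Corollary 1.1.4]{WZ}: if $S\subseteq\Aff^m$ is the zero set of polynomials of degree at most $d$ over an algebraically closed field, then
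\begin{equation}\label{eq:WZ}
b(S)\le3(24d+12)^m.
\end{equation}

The second concerns the \emph{complexity} $c(K)$ of an object $K$ of $D^b_c(\PP^N,\Ql)$. This is the maximum, over $0\le e\le N$, of the total Betti number of the pullback of $K$ to the geometric generic $e$-dimensional linear subspace. By \cite[Sections 5 and 6]{QST}, tensor products and Verdier duals satisfy
\begin{equation}\label{eq:QST}
c(K\otimes K')\ll c(K)\,c(K'),\qquad c(\mathrm DK)\ll c(K).
\end{equation}
Here and in the rest of this section, implied constants depend only on $N$. It is immediate from the definition that $c$ is invariant under shifts and subadditive in distinguished triangles, and that it bounds the total Betti number of $K$ on $\PP^N$.

For a closed set $F\subseteq\PP^N$, let $\mathbf Q_F$ be the constant sheaf $\Ql$ on $F$, extended by zero. For a linear subspace $\Pi$ we have $c(\mathbf Q_\Pi)\le N+1$. So \eqref{eq:QST} gives
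\begin{equation}\label{eq:linear}
\textstyle\sum_ih^i(\Pi,K)\ll c(K).
\end{equation}

\begin{Lemma}\label{lem:descent}
Let $F\subseteq\PP^N$ be closed of dimension at most $n\le N$. Let $R\in D^b_c(\PP^N,\Ql)$ be supported on $F$ and concentrated in degrees $\ge0$. Suppose that there is a morphism $\mathbf Q_F\to R$ which is injective on $\mathcal H^0$. Then
$$b(F)\ll\max(1,c(R))^{n+1}.$$
\end{Lemma}

\begin{proof}
Put $\gamma=\max(1,c(R))$ and form a distinguished triangle $G\to\mathbf Q_F\to R$. By hypothesis, $G$ is concentrated in degrees $\ge1$. If $K$ is supported on $F$, the triangle $G\otimes K\to K\to R\otimes K$ gives $c(G\otimes K)\ll\gamma\,c(K)$. With the convention $G^{\otimes0}=\mathbf Q_F$, it follows that
$$c(G^{\otimes a}\otimes R)\ll\gamma^{a+1}\qquad(0\le a\le n).$$
The complex $G^{\otimes(n+1)}$ is concentrated in degrees $\ge n+1$. For any linear subspace $\Pi$ and any $i\le n$, the triangles $G^{\otimes(a+1)}\to G^{\otimes a}\to G^{\otimes a}\otimes R$ and \eqref{eq:linear} therefore give
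\begin{equation}\label{eq:low}
h^i(F\cap\Pi)\le\sum_{a=0}^nh^i(\Pi,G^{\otimes a}\otimes R)\ll\gamma^{n+1}.
\end{equation}

For $n<i\le2n$ we use the usual weak Lefschetz argument. Let $\iota\colon\Pi_1\to\PP^N$ be a general hyperplane. Then $\iota^!\mathbf Q_F\cong\mathbf Q_{F\cap\Pi_1}[-2](-1)$. This follows from generic base change \cite{De}, since the universal hyperplane is smooth over $\PP^N$. The variety $F\setminus\Pi_1$ is affine of dimension at most $n$, so its ordinary cohomology vanishes in degree $i$. Hence $h^i(F)\le h^{i-2}(F\cap\Pi_1)$, and $\dim(F\cap\Pi_1)\le n-1$. After $i-n$ such steps we obtain $h^i(F)\le h^{2n-i}(F\cap\Pi)$ for a linear subspace $\Pi$. Now \eqref{eq:low} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}\textup{(a)}]
Put $N=2m+1$. The secant variety of $X$ in Pl\"ucker space has dimension at most $N$. So $N+1$ general linear combinations of the Pl\"ucker coordinates define a finite injective morphism $g\colon X\to\PP^N$.

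Let $j\colon U\to X$ be the open immersion of Lemma \ref{lem:param}, and let $K=g_*j_!\Ql$. The cohomology of $K$ on a linear subspace $\Pi$, over any algebraically closed extension of $k$, is the compactly supported cohomology of $U\cap g^{-1}\Pi$. This set has the form $S_1\setminus S_2$, where $S_2\subseteq S_1\subseteq\Aff^m$ are zero sets of polynomials of degree at most $(m+1)r$. By \eqref{eq:WZ},
$$b(U)\le c(K)\ll r^m.$$
Since $U$ is smooth and $g$ is proper, $g_*Rj_*\Ql$ is the dual of $K$ up to shift and twist. By \eqref{eq:QST}, its complexity is also $\ll r^m$.

Let $i\colon X\setminus U\to X$ be the inclusion, and put
$$F=g(X\setminus U),\qquad R=g_*i_*i^*Rj_*\Ql.$$
The triangle $K\to g_*Rj_*\Ql\to R$ shows that $c(R)\ll r^m$. As $g$ is finite and injective, $g_*i_*\Ql=\mathbf Q_F$. As $U$ is dense, the map $\Ql\to j_*\Ql$ is injective. So Lemma \ref{lem:descent} applies with $n=m-1$, and
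$$b(X)\le b(U)+b(F)\ll r^m+(r^m)^m.\qedhere$$
\end{proof}

\section{Examples}\label{sec:examples}

We first complete the proof of Corollary \ref{cor:sharp}.

\begin{Example}\label{ex:sharp}
Let $\Gamma$ be a line. The systems
$$W_0,\qquad W_{p,1}W_{p',1}\ \ (p\neq p'),\qquad W_0W_{p,1},\qquad W_{p,1}W_{p,2}$$
give the orbit closures $\PP^2$, $\FF_0$, $\FF_1$, $\FF_2$, with simple top and $r=1,2,2,2$. The first and third attain the bounds $r-1$ and $r+2$ for $r=1$ and $r=2$.

For $r\ge3$, take distinct points $p_1,\dots,p_r$ and $W=W_{p_1,1}\cdots W_{p_r,1}$. The orbit closure $X$ belongs to a diagonal pencil. It is the closure of a plane in $(\PP^1)^r$, one of the varieties studied by Ardila and Boocher \cite{AB}. By \eqref{eq:dual}, the morphism $Y_Z\to X$ contracts only $\widetilde\Gamma$, which has self-intersection $1-r\le-2$. So $X^\dagger=Y_Z$ has Picard number $r+1$. At least $r-1$ monoidal transformations are needed to obtain it from any relatively minimal surface. By \eqref{eq:chi}, $\chi(X)=r+2$. The boundary of the orbit has $r$ irreducible components, namely the images of the $E_{p_i,1}$.

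Finally, if $Z$ is reduced of type II, then $W_0W_Z$ gives the del Pezzo surface of degree $6$ with $r=3$. So the exception in Corollary \ref{cor:sharp}(b) does occur.
\end{Example}

We turn to Theorem \ref{thm:betti}(b). Projective space $\PP^m$ is an orbit closure $X_L$ for every $r$: take a single row of variables and add zero rows. This settles $m\le2$, and for fixed $m$ it allows us to assume that $r$ is large.

So let $n=m-2\ge1$, let $S=k[x_0,\dots,x_n]$, and let $\mathfrak m=(x_0,\dots,x_n)$. For a nonzero ideal $I\subseteq\mathfrak m$, let $\Phi(I)$ be the fiber over the origin of the blow-up of $\Aff^{n+1}$ along $I$. We will compare two orbit closures that differ only over one point of $\PP^m$.

\begin{Lemma}\label{lem:compare}
Let $f_1,\dots,f_N,g\in\mathfrak m$ be nonzero. Suppose that each is written as a sum of products of linear forms, with $q$ linear factors altogether. Put
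$$I=(f_1,\dots,f_N)+\mathfrak mg,\qquad I'=(f_1,\dots,f_N,g).$$
For every $r\ge q+2$ there are $m$-dimensional spaces $L$, $L'$ of matrices with $r$ rows such that
$$\chi(X_{L'})-\chi(X_L)=\chi(\Phi(I'))-\chi(\Phi(I)).$$
\end{Lemma}

\begin{proof}
Take a basis vector $\epsilon_0$. For each product $\lambda_1\cdots\lambda_d$ in the given expressions, take new basis vectors $\epsilon_1,\dots,\epsilon_d$. For $f\in\{f_1,\dots,f_N,g\}$, let $[f]$ be the sum of the last vectors $\epsilon_d$ of the products occurring in $f$. With a new variable $z$, let $M$ be the matrix with $q+1$ rows and the columns
$$z\epsilon_i-\lambda_i\epsilon_{i-1}\ \ (1\le i\le d,\text{ for each product}),\qquad z[f_j]\ \ (1\le j\le N),\qquad x_b[g]\ \ (0\le b\le n).$$
Let $M'$ have the additional column $z[g]$. Let $L$ be the space of values of the block diagonal matrix with blocks $M$ and $(z\ x_0\ \cdots\ x_n)$, with zero rows added to reach $r$ rows. Define $L'$ from $M'$ in the same way.

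Give $\PP^m$ the coordinates $w,z,x_0,\dots,x_n$. Because of the second block, $X_L$ is the closure of the graph of the rational map on $\PP^m$ given by the maximal minors of $(w\one\mid M)$. It is therefore the blow-up of the ideal sheaf that these minors generate. The same holds for $X_{L'}$ and $M'$. Away from the point $o=\{w=x_0=\dots=x_n=0\}$, the column $z[g]$ is locally a multiple of $w[g]$ or of some $x_b[g]$. So the two blow-ups agree over $\PP^m\setminus\{o\}$.

On the chart $z=1$, the cokernel of $M$ is generated by $\epsilon_0$, with $\epsilon_i=\lambda_1\cdots\lambda_i\epsilon_0$ and $[f]=f\epsilon_0$. So the cokernel of $(w\one\mid M)$ is $S[w]/(w,I)$. The maximal minors generate its zeroth Fitting ideal, which is $(w,I)$.

For $0\neq u\in I$, the chart of the blow-up on which $u$ generates has coordinate ring $S[I/u][w/u]$, a polynomial ring over $S[I/u]$. These charts meet the fiber over $o$ in a line bundle over $\Phi(I)$. The rest of the fiber is one point, the limit along the $w$-axis. So this fiber has Euler characteristic $\chi(\Phi(I))+1$. The same argument applies to $I'$.
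\end{proof}

\begin{Example}\label{ex:large}
Let $s\ge\max(n,2)$, and choose a set $\Sigma\subset k$ with $s$ elements. Choose a linear form $\sigma$ in $x_1,\dots,x_n$ that is injective on the grid $\Sigma^n$. For $1\le i\le n$ and $0\le b\le n$, put
$$F_i=\prod_{a\in\Sigma}(x_i-ax_0),\qquad g_i=x_0^{s+1}F_i,\qquad g_{n+1}=x_0^{2s+2},\qquad h_{ib}=x_bF_i^2.$$
We apply Lemma \ref{lem:compare} with $g_1,\dots,g_{n+1}$ and the $h_{ib}$ as the $f_j$, and with the polynomial
$$g=\sum_{i=1}^{n+1}(\sigma/x_0)^i\,g_i.$$
There are $(n+1)(n+2)=m(m-1)$ products, each with at most $2s+2$ factors. So $q\le2m(m-1)(s+1)$.

The only common zero of the $g_i$ and $h_{ib}$ is the origin. Blow it up, and let $E\cong\PP^n$ be the exceptional divisor. The common zeros of $F_1,\dots,F_n$ on $E$ are the $\delta=s^n$ points $(1:a)$ with $a\in\Sigma^n$. Let $E^\circ\subset E$ be their complement.

Near a point of $E^\circ$, some $h_{ib}$ generates $\cO(-(2s+1)E)$, and all our polynomials lie in this ideal. Near $(1:a)$, the functions $F_i/x_0^s$ and $x_0$ are local parameters. The polynomials $g_1,\dots,g_{n+1}$ are $x_0^{2s+1}$ times these parameters, and $g$ and the $h_{ib}$ lie in the ideal they generate.

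Now blow up the $\delta$ points as well, with exceptional divisors $E_a$. On the resulting variety, $I$ and $I'$ generate the same invertible ideal sheaf. Hence $\Phi(I)$ and $\Phi(I')$ are the images of $E^\circ\sqcup\bigsqcup_aE_a$ under the morphisms to projective space defined by the generators of $I$ and of $I'$.

A point of $E^\circ$ at which $F_i\ne0$ is recovered from its image as $(h_{i0}:\dots:h_{in})$. On each $E_a$ all the coordinates $h_{ib}$ vanish. So each of the two fibers is the disjoint union of a copy of $E^\circ$ and the image of $\bigsqcup_aE_a$.

The map $(g_1:\dots:g_{n+1})$ is an isomorphism $E_a\to\PP^n$. The coordinates $x_bg$ vanish on $E_a$, so in $\Phi(I)$ all the $E_a$ have the same image $\PP^n$. In $\Phi(I')$, the map $(g:g_1:\dots:g_{n+1})$ sends $E_a$ onto the hyperplane
$$y_0=\sigma(a)y_1+\sigma(a)^2y_2+\dots+\sigma(a)^{n+1}y_{n+1}$$
in $\PP^{n+1}$. By Vandermonde's determinant, these $\delta$ hyperplanes are in general position. By inclusion and exclusion, their complement has Euler characteristic $(-1)^{n+1}\binom{\delta-2}{n+1}$. Lemma \ref{lem:compare} now gives
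\begin{equation}\label{eq:diff}
\chi(X_{L'})-\chi(X_L)=1+(-1)^n\binom{s^n-2}{n+1}.
\end{equation}

Given a large $r$, choose $s$ maximal with $2m(m-1)(s+1)+2\le r$. The absolute value of \eqref{eq:diff} is then at least a positive constant, depending only on $m$, times $r^{n(n+1)}=r^{(m-1)(m-2)}$. One of $|\chi(X_L)|$ and $|\chi(X_{L'})|$ is at least half as large. This proves Theorem \ref{thm:betti}(b).
\end{Example}

\begin{Remark}
In Example \ref{ex:large}, the ideal $I'$ is integral over $I$. So there is a finite birational morphism $X_{L'}\to X_L$. By \eqref{eq:diff} it is not an isomorphism for large $s$, and then $X_L$ is not normal. The normality in Theorem \ref{thm:main} therefore fails in every dimension $m\ge3$, over every algebraically closed field. A non-normal variety $X_L$ over $\mathbb C$ also appears in \cite{GGK}.
\end{Remark}

\begin{ConQuestion}
For fixed $m$, let $e(m)$ be the infimum of the exponents $e$ such that $|\chi(X)|=O(r^e)$ for all $m$-dimensional orbit closures. We have shown that $e(2)=1$ and that $(m-1)(m-2)\le e(m)\le m^2$. Is $e(m)=(m-1)(m-2)$ for all $m\ge3$?
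\end{ConQuestion}

\end{document}
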